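\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{framed}
\usepackage[authoryear]{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Bal}{\mathcal{B}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\pmin}{p_{\min}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\MOM}{MOM}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
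\newtheorem{Remark}[Theorem]{Remark}

\title{A Short Proof of the Robust $k$-means Bound under Two Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Klochkov, Kroshnin and Zhivotovskiy on $k$-means clustering in a separable Hilbert space under two moments. The original argument uses random projections, covering numbers and chaining. We replace all three by the scalar contraction principle. This is possible because a lower bound on the cluster sizes forces the norms of the ordered centers to decay as $j^{-1/2}$. The proof also removes the factor $(\log N)^2$ from the bound on the excess distortion.
\end{abstract}

\section{Introduction}

Let $X$ be a random vector with distribution $P$ in a separable Hilbert space $E$. Assume that $\E\norm{X}^2<\infty$, and put $\mu=\E X$ and $\sigma^2=\E\norm{X-\mu}^2$. A \emph{quantizer} is a list $A=(a_1,\dots,a_s)$ of centers in $E$ with $1\le s\le k$, and its \emph{distortion} is
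\[
D(A)=\E d_A(X),\qquad\text{where}\quad d_A(x)=\min_{j\le s}\norm{x-a_j}^2 .
\]
From independent copies $X_1,\dots,X_N$ of $X$ we want to construct a quantizer $\hat A$ with small \emph{excess distortion} $D(\hat A)-D(A^*)$, where $A^*$ minimizes $D$.

In $\R^d$, two moments are enough for the consistency of empirical risk minimization \citep{pollard}. For bounded distributions in a Hilbert space, \citet*{bdl} obtained the rate $k/\sqrt N$ from the contraction principle. The rate $\sqrt{k/N}$ holds up to logarithmic factors, but its proofs are harder; see \citep*{fmn,foster,appert}.

Under two moments alone, the rate depends on the lightest cluster. Suppose that $A^*$ has $k$ centers and that its Voronoi cells $V_1,\dots,V_k$, with ties broken by index, satisfy
\begin{equation}\label{eq:pmin}
\min_{j\le k}P(V_j)\ge\pmin>0 .
\end{equation}
The main result of \citet*{kkz}, referred to below as KKZ, is the following.

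\begin{Theorem}[KKZ, Theorem~3.1]\label{thm:kkz}
Under \eqref{eq:pmin}, some estimator $\hat A$ depending on $\pmin$ and $\delta$ satisfies, with probability at least $1-\delta$,
\[
D(\hat A)-D(A^*)\lesssim\sigma^2\left((\log N)^2\sqrt{\frac{k}{N\pmin}}+\sqrt{\frac{\log\frac1\delta}{N\pmin}}\right).
\]
\end{Theorem}

Their estimator splits the sample into $12\lceil\log\frac6\delta\rceil+1$ blocks, so this number is understood to be at most $N$. Their proof, the only one we know, places all centers in one ball about the mean, of radius $M\simeq\sigma/\sqrt{\pmin}$. On this ball the contraction principle gives only $kM^2/\sqrt N$, which is too large by a factor of $\sqrt{k/\pmin}$. KKZ therefore estimate covering numbers in $\R^d$, transfer the estimate to $E$ by the Johnson--Lindenstrauss lemma, and apply Dudley's integral.

\subsection*{On the norms of the centers}

We show that contraction is enough after all. Take $\mu=0$. Two observations recover the two lost factors.
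\begin{itemize}
\item \emph{Few centers can be far away.} If $j$ centers are far from the origin, then so are the observations in their $j$ clusters. By Chebyshev's inequality, the $j$-th largest norm of a center is at most of order $M/\sqrt j$. Contraction involves only the \emph{sum} of the norms, which is of order $M\sqrt k$ instead of $Mk$.
\item \emph{The quadratic term can be clipped.} The center $a$ nearest to $x$ satisfies $\norm a\lesssim\sigma+\norm x$. So one factor of $\norm a^2$ can be clipped at this level without changing the loss. This replaces one factor $M$ by $\sigma$.
\end{itemize}
Together they give $M\sigma\sqrt{k/N}$, which is the required rate without any logarithm.

The other ingredients are known. From KKZ we take the constraint on the cluster sizes, the use of one center near the mean, and inequality \eqref{eq:nearest} below. Their Lemma~3.5, a bound on $\sum_jP(V_j)\norm{a_j}^2$, is a close relative of our first observation, although they use it for a different purpose. The treatment of a minimum of $k$ functions follows \citet{bdl}. The min-max form of the estimator is due to \citet{ll}, following the tournaments of \citet{lm}.

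\subsection*{Structure of the paper}

\begin{itemize}
\item Section~\ref{sec:main} states and proves the theorem.
\item Section~\ref{sec:discussion} compares our estimator and our bound with those of KKZ.
\item The appendix proves a standard median of means lemma and checks that the estimator exists.
\end{itemize}

\subsection*{Notation}

We write $f\lesssim g$ if $f\le cg$ for an absolute constant $c$, and $f\simeq g$ if also $g\lesssim f$. We put $u\wedge v=\min\{u,v\}$ and $Pf=\E f(X)$, and $P_N$ is the empirical measure. As in KKZ, we leave questions of measurability aside. For independent random signs $\eps_i$, independent of the sample, let
\[
\Rad(\F)=\E\sup_{f\in\F}\frac1N\sum_{i=1}^N\eps_if(X_i).
\]
Besides symmetrization, we use three textbook facts; see \citep*{blm}.
\begin{itemize}
\item \emph{Contraction.} If $U\subset\R^n$ is bounded and the functions $\phi_i$ are $L$-Lipschitz with $\phi_i(0)=0$, then $\E\sup_{u\in U}\sum_i\eps_i\phi_i(u_i)\le L\E\sup_{u\in U}\sum_i\eps_iu_i$.
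\item \emph{Bounded differences.} If $S$ is a function of $\ell$ independent arguments, each of which can change it by at most $1/\ell$, then $\Prob(S\ge\E S+1/4)\le e^{-\ell/8}$.
\item \emph{Chernoff's bounds.} For a binomial variable $Z$, we have $\Prob(Z\le\nu/2)\le e^{-\nu/8}$ if $\E Z\ge\nu$, and $\Prob(Z\ge2\nu)\le e^{-\nu/3}$ if $\E Z\le\nu$.
\end{itemize}

\section{A Bound Based on \texorpdfstring{$\pmin$}{pmin} Without Chaining}\label{sec:main}

Let $\ell$ be the smallest odd integer with $\ell\ge8\log\frac3\delta$. It is smaller than the number of blocks in KKZ, so the following result contains Theorem~\ref{thm:kkz}.

\begin{Theorem}\label{thm:main}
Let $\delta\in(0,1)$ be such that $\ell\le N$, and assume \eqref{eq:pmin}. The estimator $\hat A$ defined below depends only on the sample, $k$, $\pmin$ and $\delta$. With probability at least $1-\delta$, it satisfies
\[
D(\hat A)-D(A^*)\lesssim\E\norm{X-\mu}^2\sqrt{\frac{k+\log\frac1\delta}{N\pmin}} .
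\]
\end{Theorem}

From now on we write $p=\pmin$. Note that $kp\le1$. By discarding at most half of the sample, we may assume that $\ell$ divides $N$. Split the indices into blocks $I_1,\dots,I_\ell$ of equal size, and let $\MOM(f)$ be the median of the $\ell$ block means $\frac{\ell}{N}\sum_{i\in I_t}f(X_i)$. Since $\ell$ is odd, $\MOM(-f)=-\MOM(f)$.

Call a quantizer \emph{balanced} if the observations can be assigned to nearest centers so that every center receives at least $Np/2$ of them. Let $\Bal$ be the set of balanced quantizers. It contains every quantizer with a single center.

\begin{framed}
\noindent\textbf{The estimator of Theorem~\ref{thm:main}.} Choose any
\[
\hat A\in\argmin_{A\in\Bal}T(A),\qquad\text{where}\quad T(A)=\sup_{B\in\Bal}\MOM(d_A-d_B).
\]
\end{framed}

For the first two lemmas we normalize $\E\norm X^2=1$. Put
\[
l_A(x)=d_A(x)-\norm x^2,\qquad\rho(x)=6+2\norm x,\qquad r_j=\frac{10}{\sqrt{jp}},
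\]
so that $\norm\rho_{L_2(P)}\le8$. If $A$ has a center $b$ with $\norm b\le6$, then every center $a$ of $A$ nearest to $x$ satisfies
\begin{equation}\label{eq:nearest}
\norm a\le\norm x+\norm{x-a}\le\norm x+\norm{x-b}\le\rho(x).
\end{equation}
We work with the non-random class
\[
\Cl=\bigl\{(a_1,\dots,a_k):\ \norm{a_j}\le r_j\text{ for all }j,\ \ \norm{a_k}\le6\bigr\}.
\]
Reordering or repeating centers does not change $d_A$, and we also write $A\in\Cl$ when these operations bring $A$ into $\Cl$. The first lemma is our first observation.

\begin{Lemma}\label{lem:decay}
Let $Np\ge12(k+\ell)$. With probability at least $1-e^{-\ell}$, the quantizer $A^*$ is balanced, and every balanced quantizer with a center of norm at most $6$ belongs to $\Cl$.
\end{Lemma}

\begin{proof}
Chebyshev's inequality gives $P(\norm X>2/\sqrt{jp})\le jp/4$. By Chernoff's bounds, outside an event of probability at most $2ke^{-Np/12}\le e^{-\ell}$, we have for all $j\le k$
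\begin{equation}\label{eq:counts}
P_N(V_j)\ge\frac p2\qquad\text{and}\qquad P_N\Bigl(\norm X>\frac2{\sqrt{jp}}\Bigr)<\frac{jp}2 .
\end{equation}
The first inequality shows that $A^*$ is balanced.

Now let $A$ be balanced, with centers ordered so that $\norm{a_1}\ge\dots\ge\norm{a_s}$, and let $\norm{a_s}\le6$. The centers $a_1,\dots,a_j$ receive at least $Njp/2$ observations in total. By \eqref{eq:counts}, one of these observations has $\norm{X_i}\le2/\sqrt{jp}$. Its center has norm at least $\norm{a_j}$, so \eqref{eq:nearest} and $jp\le1$ give
\[
\norm{a_j}\le\rho(X_i)\le6+\frac4{\sqrt{jp}}\le r_j .
\]
If $s<k$, append copies of $a_s$. This is allowed because $6\le r_k$.
\end{proof}

The second lemma takes the place of the covering and chaining arguments.

\begin{Lemma}\label{lem:rad}
The class $\LL=\{l_A:A\in\Cl\}$ satisfies
\[
\Bigl\lVert\,\sup_{A\in\Cl}\abs{l_A}\,\Bigr\rVert_{L_2(P)}\le\frac{100}{\sqrt p}\qquad\text{and}\qquad\Rad(\LL)\le360\sqrt{\frac k{Np}} .
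\]
\end{Lemma}

\begin{proof}
\textbf{Step 1.} Define the clipped loss
\[
h_a(x)=\norm a\bigl(\norm a\wedge\rho(x)\bigr)-2\langle a,x\rangle .
\]
We claim that $l_A=\min_jh_{a_j}$ for $A\in\Cl$. If $\norm{a_j}\le\rho(x)$, then $h_{a_j}(x)=\norm{x-a_j}^2-\norm x^2\ge l_A(x)$. By \eqref{eq:nearest}, this case includes a nearest center, for which equality holds. If $\norm{a_j}>\rho(x)$, then
\[
h_{a_j}(x)\ge\norm{a_j}\bigl(\rho(x)-2\norm x\bigr)\ge6\rho(x)=36+12\norm x\ge\norm{a_k}^2-2\langle a_k,x\rangle\ge l_A(x).
\]
This proves the claim. In particular, $\abs{l_A(x)}\le r_1(\rho(x)+2\norm x)$, which gives the first bound.

\textbf{Step 2.} Let $\HH_r=\{h_a:\norm a\le r\}$ and $\rho_i=\rho(X_i)$. The function $\phi_i(u)=(u/\rho_i)^2\wedge\abs u$ is $2$-Lipschitz, and $h_a(X_i)=\phi_i(\rho_i\norm a)-2\langle a,X_i\rangle$. We apply contraction to the first term, conditionally on the sample, and then the Cauchy--Schwarz inequality:
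\[
\Rad(\HH_r)\le2r\E\abs[\Big]{\frac1N\sum_{i=1}^N\eps_i\rho_i}+2r\E\norm[\Big]{\frac1N\sum_{i=1}^N\eps_iX_i}\le\frac{16r+2r}{\sqrt N}.
\]

\textbf{Step 3.} For two classes $\F$ and $\G$, the identity $f\wedge g=\frac12(f+g)-\frac12\abs{f-g}$ and contraction give
\[
\Rad(\{f\wedge g:f\in\F,\ g\in\G\})\le\tfrac12\Rad(\F+\G)+\tfrac12\Rad(\F-\G)=\Rad(\F)+\Rad(\G).
\]
By Step~1 and induction,
\[
\Rad(\LL)\le\sum_{j=1}^k\Rad(\HH_{r_j})\le\frac{180}{\sqrt{Np}}\sum_{j=1}^k\frac1{\sqrt j}\le360\sqrt{\frac k{Np}} .\qedhere
\]
\end{proof}

The last lemma is standard. Versions of it appear in the proof of Theorem~2 of \citet*{llm} and as Lemma~2.3 of KKZ. Its short proof is included in the appendix.

\begin{Lemma}\label{lem:mom}
Let $\F$ be a separable class with a square integrable envelope, and let $v>0$ satisfy $\Var f(X)\le v^2$ for all $f\in\F$. With probability at least $1-e^{-\ell/8}$, every $f\in\F$ satisfies
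\[
\MOM(f)\ge Pf-\eta,\qquad\text{where}\quad\eta=4v\sqrt{\ell/N}+16\Rad(\F).
\]
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\sigma=0$, then $T(A)=D(A)$ almost surely and there is nothing to prove. Otherwise we may assume that $\mu=0$ and $\sigma=1$, since the set of minimizers of $T$ over $\Bal$ commutes with translations and dilations of the sample. Then $D(A^*)\le D(\{0\})=1$. Write $\Ex(B)=D(B)-D(A^*)\ge0$.

\textbf{Step 1.} It is enough to find, with probability at least $1-\delta$, a quantizer $A_0\in\Bal$ and a number $\eta\lesssim\sqrt{(k+\ell)/(Np)}$ such that
\begin{equation}\label{eq:goal}
\MOM(d_B-d_{A_0})\ge\tfrac14\Ex(B)-\eta\qquad\text{for all }B\in\Bal .
\end{equation}
Indeed, \eqref{eq:goal} implies $T(A_0)\le\eta$. Taking $B=\hat A$ then gives
\[
\tfrac14\Ex(\hat A)-\eta\le\MOM(d_{\hat A}-d_{A_0})\le T(\hat A)\le T(A_0)\le\eta .
\]
Hence $\Ex(\hat A)\le8\eta$, and $k+\ell\lesssim k+\log\frac1\delta$.

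\textbf{Step 2.} Fix a non-random $A_0$ with $D(A_0)\le1$, and let $W(x)=\norm x^2+d_{A_0}(x)$. Since $PW\le2$, each block mean of $W$ exceeds $8$ with probability at most $1/4$. By bounded differences applied to the fraction of such blocks, $\MOM(W)\le8$ with probability at least $1-e^{-\ell/8}$.

Every quantizer $B$ satisfies $d_B(x)\ge\frac12d_B(0)-\norm x^2$. Because $\mu=0$, it also satisfies $\Ex(B)\le D(B)\le d_B(0)+1$. On the above event we therefore have, for all $B$,
\begin{equation}\label{eq:crude}
\MOM(d_B-d_{A_0})\ge\frac{d_B(0)}2-8\ge\frac{\Ex(B)}4+\frac{d_B(0)-33}4 .
\end{equation}
If $Np<12(k+\ell)$, this proves \eqref{eq:goal} with $A_0=\{0\}$ and $\eta=33/4$.

\textbf{Step 3.} Let $Np\ge12(k+\ell)$ and take $A_0=A^*$. We have $d_{A^*}(0)\le2D(A^*)+2\le4$, so $A^*$ has a center of norm at most $2$. Hence $A^*\in\Cl$, because the event of Lemma~\ref{lem:decay} is not empty.

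Consider $\F=\{l_B-l_{A^*}:B\in\Cl\}$, for which $\Rad(\F)=\Rad(\LL)$. By Lemma~\ref{lem:rad}, we can apply Lemma~\ref{lem:mom} with $v=200/\sqrt p$. With probability at least $1-e^{-\ell/8}$,
\begin{equation}\label{eq:fine}
\MOM(d_B-d_{A^*})\ge\Ex(B)-\eta\quad\text{for all }B\in\Cl,\qquad\text{where}\quad\eta\lesssim\sqrt{\frac{k+\ell}{Np}} .
\end{equation}
The events of Lemma~\ref{lem:decay}, \eqref{eq:crude} and \eqref{eq:fine} hold together with probability at least $1-3e^{-\ell/8}\ge1-\delta$. On their intersection $A^*$ is balanced. Let $B\in\Bal$. If $d_B(0)>36$, then \eqref{eq:goal} follows from \eqref{eq:crude}. Otherwise $B\in\Cl$ by Lemma~\ref{lem:decay}, and \eqref{eq:goal} follows from \eqref{eq:fine}.
\end{proof}

\section{Discussion}\label{sec:discussion}

The estimator $\tilde A$ of KKZ minimizes $\MOM(l_A)$ over the quantizers whose Voronoi cells all have empirical mass at least $p/2$. The next two remarks explain why we changed it and what our argument gives for it.

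\begin{Remark}
The proof in the arXiv version of KKZ reduces to $\mu=0$ by translation invariance. However, the median is not additive, and $l_A$ depends on the choice of origin. For example, let $k=1$ and $N=\ell=3$, with observations $(-1,0)$, $(1,0)$, $(0,1)$. The minimizers of $\MOM(l_A)$ are $(\pm\frac12,\frac12)$. After the sample is shifted by $(0,-1)$, the only minimizer is $(0,-1)$, which is not the shift of either. The criterion $T$ involves only distances from observations to centers, so the reduction is valid for $\hat A$.
\end{Remark}

\begin{Remark}
For $\tilde A$, with the number of blocks $\ell$ chosen by KKZ, our argument gives the bound of Theorem~\ref{thm:main} with $\E\norm X^2$ in place of $\E\norm{X-\mu}^2$. The two bounds coincide when $\mu=0$.

To see this, normalize $\E\norm X^2=1$ without centering. Since $\MOM(l_{\tilde A})\le\MOM(l_{\{0\}})=0$, the first inequality of \eqref{eq:crude} with $A_0=\{0\}$ gives $d_{\tilde A}(0)\le16$. Thus $D(\tilde A)\le34$, which settles the case $Np<12(k+\ell)$. In the other case, $A^*$ is feasible by \eqref{eq:counts}, and $\tilde A,A^*\in\Cl$ by Lemma~\ref{lem:decay}. Applying Lemma~\ref{lem:mom} to $\LL$ and to $\{-l_{A^*}\}$, we get
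\[
Pl_{\tilde A}-\eta\le\MOM(l_{\tilde A})\le\MOM(l_{A^*})\le Pl_{A^*}+\eta,\qquad\eta\lesssim\sqrt{\frac{k+\ell}{Np}} .
\]
The total probability of failure is at most $4e^{-\ell/8}\le\delta$.
\end{Remark}

Some restriction on $\delta$ such as $\ell\le N$ is needed in both Theorem~\ref{thm:kkz} and Theorem~\ref{thm:main}, already for $k=1$. Take $q^N=2\delta$, and consider the two distributions with mass $q$ at $0$ and mass $1-q$ at $1$ or at $-1$. On the all-zero sample, any estimator has excess distortion at least $(1-q)^2=\sigma^2(1-q)/q$ under one of them. For fixed $N$ and $\delta\to0$, this exceeds both bounds.

In $\R^d$, the first inequality of Theorem~3.9 of KKZ removes the logarithm at the price of replacing $k$ by $kd$. Theorem~\ref{thm:main} shows that this price is unnecessary. For $k=4$ and constant confidence, our bound matches the lower bound in their Theorem~3.10. We do not treat their refinement involving the largest eigenvalue of the covariance matrix, or the case of unknown $\pmin$. We also do not claim that the dependence on $k$ is optimal. In particular, since $\pmin\le1/k$, our argument does not give the rate $\sqrt{k/N}$ for bounded distributions. For the role of balance constraints when only one moment exists, see \citet*{bjz}.

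\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:mom}}

As in \citep{mendelson}, we replace an indicator by a Lipschitz function. Let
\[
Z_t(f)=Pf-\frac\ell N\sum_{i\in I_t}f(X_i),\qquad\psi(z)=1\wedge\frac{\max\{z,0\}}\eta,\qquad S=\sup_{f\in\F}\frac1\ell\sum_{t=1}^\ell\psi(Z_t(f)).
\]
If $\MOM(f)<Pf-\eta$ for some $f$, then $\psi(Z_t(f))=1$ for at least half of the blocks, so $S\ge1/2$. Each block changes $S$ by at most $1/\ell$. By bounded differences, it is therefore enough to show that $\E S\le1/4$.

We have $\E\psi(Z_t(f))\le\E\abs{Z_t(f)}/\eta\le v\sqrt{\ell/N}/\eta$. Symmetrization over the blocks and contraction give
\[
\E S\le\frac{v\sqrt{\ell/N}}\eta+\frac2\eta\E\sup_{f\in\F}\frac1\ell\sum_{t=1}^\ell\eps_tZ_t(f).
\]
Let $X_1',\dots,X_N'$ be an independent copy of the sample. By Jensen's inequality, the last expectation is at most
\[
\E\sup_{f\in\F}\frac1N\sum_{t=1}^\ell\sum_{i\in I_t}\eps_t\bigl(f(X_i')-f(X_i)\bigr)=\E\sup_{f\in\F}\frac1N\sum_{i=1}^N\eps_i\bigl(f(X_i')-f(X_i)\bigr)\le2\Rad(\F).
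\]
The equality holds because exchanging $X_i$ and $X_i'$ for any set of indices preserves the joint distribution. Hence $\E S\le\bigl(v\sqrt{\ell/N}+4\Rad(\F)\bigr)/\eta=1/4$. \qed

\subsection*{Existence of the estimator}

The value $T(A)$, which lies in $[0,\MOM(d_A)]$ for $A\in\Bal$, and the condition $A\in\Bal$ depend only on the distances $\norm{X_i-a_j}$. These distances can be realized by centers in a fixed subspace of dimension at most $N+1$ containing the sample. In this subspace, the balanced lists of each length form a closed set, and $T$ is lower semicontinuous as a supremum of continuous functions.

Every center of a balanced $A$ is nearest to some observation, so $\max_j\norm{a_j}\le\min_j\norm{a_j}+2\max_i\norm{X_i}$. It follows that $T(A)\ge\MOM(d_A-d_{\{0\}})\to\infty$ as $\max_j\norm{a_j}\to\infty$ within $\Bal$. Thus the minimum of $T$ over $\Bal$ is attained. \qed

\end{document}
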